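\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cT}{{\cal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ed}[1]{\stackrel{#1}{\to}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\par\bigskip{\it Proof.\/} }
\newcommand{\fin}{\hfill$\Box$\par}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\large\bf $E_n$ Operads with Monochromatic Cycles}

\bigskip
We begin by fixing conventions. Spaces are compactly generated. Topological
terms applied to a poset refer to the realization of its nerve, and the empty
poset is not contractible. Operads are indexed by finite sets and have a single
nullary operation, so that $x\in\cA(V)$ has a restriction $x|_W$ to every
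subset $W\subset V$. The number $n$ is always finite.

\head{Definition.} An {\it equivalence\/} of operads is an operad map which is
an equivariant homotopy equivalence in each arity. An operad is $E_n$ if a
zigzag of equivalences joins it to the little $n$-cubes operad.

\bigskip
To a space or poset $X$ with an involution $x\mapsto\overline x$, Fiedorowicz
\cite{F} associates an operad $RX$. An element of $RX(V)$ gives each ordered
pair of distinct elements of $V$ a label $x(u,v)\in X$, with
$x(v,u)=\overline{x(u,v)}$. The vertex set of a composite $t(z_1,\dots,z_r)$ is
the disjoint union of those of the $z_i$, called its {\it blocks\/}. Labels
inside a block come from the $z_i$, and labels between blocks come from $t$.

Take for $X$ the set $\{\pm1,\dots,\pm n\}$, with $a<b$ iff $|a|<|b|$. This
gives a poset operad $\cG_n$, written $RU\cK^{(n)}$ in \cite{F}. Its elements
are complete graphs whose edges have a direction and one of $n$ colors. We write
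$u\ed{c}v$ for $x(u,v)=c>0$. Paths and cycles are directed unless we say
otherwise. There is a chain of suboperads
$$\cM_n\subset\cK_n\subset\cK^e_n\subset\cT_n\subset\cG_n.$$
Here $\cM_n$ is generated by $\cG_n(2)$, the graphs in $\cK_n$ have no cycles,
those in $\cK^e_n$ have no monochromatic cycles, and those in $\cT_n$ have no
monochromatic cycles of length three.

No proper subposet of $\cG_n(2)\cong S^{n-1}$ is homotopy equivalent to
$S^{n-1}$, so an $E_n$ suboperad of $\cG_n$ contains $\cM_n$. We therefore
assume that all suboperads of $\cG_n$ contain $\cM_n$. They carry the induced
order. An $E_n$ suboperad also lies in $\cT_n$, because the symmetric groups act
freely on it.

\head{Definition.} A {\it hemispherical decomposition\/} of length $n$ of a
$\Z/2$-space $Y$ is a filtration
$\emptyset=Y_0\subset Y_1\subset\dots\subset Y_n=Y$, together with closed sets
$D_j$, such that
\begin{enumerate}
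\item $Y_j=D_j\cup\overline D_j$ and $Y_{j-1}=D_j\cap\overline D_j$, where the
bar denotes the involution;
\item $Y_{j-1}\subset D_j$ is a cofibration;
\item $D_j$ has a contraction $H$ with $H(p,t)\notin Y_{j-1}$ for $t>0$.
\end{enumerate}
(Condition 2 is implicit in \cite{F}, where it is part of the notion of a
cellular decomposition.) Points of $D_j-Y_{j-1}$ have {\it type\/} $j$, and
their images under the involution have type $-j$. Taking types gives functions
$RY(V)\to\cG_n(V)$. The preimage of a suboperad $\cP\subset\cG_n$ is denoted
$R_\cP Y$.

\bigskip
The strongest earlier results that we know of are the following.

\head{Theorem (Known constructions).}
\begin{enumerate}
\item If $Y$ has a hemispherical decomposition of length $n$ and
$\cP\subset\cG_n$ is $E_n$, then $R_\cP Y$ is $E_n$ \cite[Theorem 2]{F}.
\item Every suboperad between $\cM_n$ and $\cK^e_n$ is $E_n$
\cite[Theorem 1.2]{S}.
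\end{enumerate}

The second statement is due to Schlichtkrull. It follows work on the individual
operads $\cK_n$ by Berger \cite{Be}, $\cM_n$ by Balteanu, Fiedorowicz,
Schw\"anzl and Vogt \cite{BFSV}, and $\cK_n^e$ by Brun, Fiedorowicz and Vogt
\cite{BFV}; see also Beuckelmann and Moerdijk \cite{BM}. Of these results we
use only that $\cM_n$ and $\cK^e_n$ are $E_n$.

Fiedorowicz asked for the maximal $E_n$ suboperads of $\cG_n$. Since all the
examples above lie in $\cK^e_n$, one might expect $\cK^e_n$ to be the answer.
It is not. Theorem 1 is a combinatorial criterion for a suboperad of $\cG_n$ to
be $E_n$, and it allows many monochromatic cycles. Theorem 2 combines it with a
weaker hypothesis on the space. Theorem 3 shows that for $n\ge2$ there is no
largest $E_n$ suboperad. Theorem 4 shows that there are $2^{\aleph_0}$ maximal
operads that can replace $\cK^e_n$ in Schlichtkrull's statement. The closing
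remarks say what we leave open.

\bigskip
We use some standard facts about finite posets \cite{Bj}. Order-preserving maps
$f\le g$ are homotopic. An element may be deleted without changing the homotopy
type if the poset strictly below it, or the poset strictly above it, is
contractible. A map to a poset $A$ is a homotopy equivalence if the preimages of
all the $A_{\le x}$, or of all the $A_{\ge x}$, are contractible (Quillen's
Theorem A).

\head{Definition.} A graph is {\it $c$-cyclic\/} if it has an edge of color $c$
and every such edge lies on a cycle of color $c$. A pair $y\le x$ in $\cG_n(V)$
is {\it critical\/} if $x$ is $a$-cyclic, where $a$ is the highest color in $x$,
and $y$ is $b$-cyclic, where $b$ is the lowest color in $y$. We allow $y=x$.

\bigskip
Fix a color $c$ and a set $V$ with at least two elements. Let $J$ be the poset
of ordered partitions of $V$ into at least two blocks, in which one goes up by
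merging consecutive blocks, with a least element $0$ adjoined. The unions of
initial blocks of a partition form a chain of nonempty proper subsets of $V$.
Thus $J-\{0\}$ is a sphere of dimension $|V|-2$.

Call $x$ {\it compatible\/} with a partition $\eta$ if no edge of color $c$ goes
from a later block to an earlier one. Call it compatible with $0$ if it has no
edge of color $c$. Let $J_x\subset J$ consist of the elements with which $x$ is
compatible. For a subposet $A\subset\cG_n(V)$ put
$A_\eta=\{x\in A:\eta\in J_x\}$.

Indexing by ordered partitions and inducting on the colors is also the method of
\cite{S}. There, edges of color $c$ may not lie inside a block. Allowing them to
do so is what lets us handle cycles. The dichotomy in part (i) below has a close
relative in Hultman's theorem on complexes of acyclic subgraphs \cite{H}.

\head{Lemma 1.} (i) If $x$ is not $c$-cyclic, then $J_x$ is contractible.\newline
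(ii) Suppose that no element of $A$ is $c$-cyclic, and that the colors occurring
in $A$ are either all $\le c$ or all $\ge c$. Then
$\mbox{hocolim}_{\eta\in J}A_\eta\to A$ is a homotopy equivalence.

\pf (i) If $x$ has no edge of color $c$, then $J_x=J$ has a least element.
Otherwise $J_x$ is the barycentric subdivision of the poset $C$ of nonempty
proper subsets of $V$ which no edge of color $c$ enters. Choose an edge
$u\ed{c}v$ lying on no cycle of color $c$. Let $U_0$ consist of $u$ and all
vertices from which $u$ can be reached in color $c$. Then $v\notin U_0$, so
$U_0\in C$. If $U\in C$ contains $v$, it contains $U_0$. Hence $U\cup U_0\in C$
for every $U\in C$, and $U\subset U\cup U_0\supset U_0$ contracts $C$.

(ii) Suppose the colors are $\le c$. Then each $A_\eta$ is closed downwards in
$A$. By \cite{T} the homotopy colimit is equivalent to the subposet
$\{(\eta,z):z\in A_\eta\}$ of $J\times A$. The preimage of $A_{\ge x}$ in this
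poset deforms onto $J_x\times\{x\}$ by $(\eta,z)\mapsto(\eta,x)$. Now apply (i)
and Theorem A. If the colors are $\ge c$, argue with $A^{op}$.\fin

\head{Theorem 1.} Let $\cP$ be a suboperad of $\cG_n$. Suppose that for every
critical pair $y\le x$ in $\cP$ the open interval $\{z\in\cP(V):y<z<x\}$ is
contractible. Then $\cM_n\to\cP$ is an equivalence, so $\cP$ is $E_n$. In
particular, every suboperad without critical pairs is $E_n$.

\pf The hypothesis implies that no pair $(x,x)$ in $\cP$ is critical.

For a fixed color $c$ and a graph $z$ compatible with a partition $\eta$, let
$z^\eta$ be obtained from $z$ by making all edges between blocks point forwards
with color $c$. This graph is not $c$-cyclic. It is a composite of an element of
$\cM_n$ with restrictions of $z$, so it lies in $\cP$ if $z$ does. We have
$z^\eta\ge z$ if the colors of $z$ are $\le c$, and $z^\eta\le z$ if they are
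$\ge c$.

\medskip
{\it Step 1.\/} Let $x\in\cP(V)$ be $a$-cyclic, where $a$ is its highest color.
Let $c$ be at most the lowest color of $x$. We claim that
$$L^c(x)=\{y\in\cP(V): y<x\mbox{ and all colors of $y$ are }\ge c\}$$
is contractible. We use induction on $|V|$ and, for fixed $V$, downward
induction on $c$.

Delete the $c$-cyclic elements of $L^c(x)$ one at a time, smaller ones first.
When $y$ is deleted, the poset strictly above it is the open interval of the
critical pair $y\le x$. So the remaining poset $A$ is homotopy equivalent to
$L^c(x)$.

The graph $x$ is not $c$-cyclic, since $(x,x)$ is not critical. Every edge of
color $c$ in $x$ is also an edge of each $y\in A$, so $A_\eta$ is empty for
$\eta\notin J_x$. By Lemma 1 it suffices to show that $A_\eta$ is contractible
for $\eta\in J_x$.

If $0\in J_x$, then $A_0=L^{c+1}(x)$, which is contractible by induction. For
$\eta\ne0$, the map $y\mapsto y^\eta$ deforms $A_\eta$ onto
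$\{y\in L^c(x):y=y^\eta\}$. If $x^\eta\ne x$, this poset has the greatest
element $x^\eta$. If $x^\eta=x$, it is the product over the blocks $B$ of the
cones $L^c(x|_B)\cup\{x|_B\}$, with the greatest element removed. That is the
join of the posets $L^c(x|_B)$. In this case all edges of color $a$ lie inside
blocks, since $a\ne c$. So some $x|_B$ is $a$-cyclic, and its factor in the join
is contractible by induction. This proves the claim.

\medskip
{\it Step 2.\/} Let $\cP^a=\cP\cap\cG_a$ consist of the graphs with colors
$\le a$. We show by induction on $a$ and on $|V|$ that $\cM_a(V)\to\cP^a(V)$ is
a homotopy equivalence. This is trivial if $a=0$ or $|V|\le1$.

Delete the $a$-cyclic elements of $\cP^a(V)$, larger ones first. When $x$ is
deleted, the poset strictly below it is $L^1(x)$. By Step 1 the remaining poset
$A$ is homotopy equivalent to $\cP^a(V)$. It contains $\cM_a(V)$. Apply Lemma 1
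with $c=a$. We have
$$A_0=\cP^{a-1}(V),\qquad
A_\eta\simeq\prod_{B\in\eta}\cP^a(B)\quad(\eta\ne0),\eqno(*)$$
where the equivalence is given by restriction, because $z\mapsto z^\eta$ deforms
$A_\eta$ onto this product. The same holds with $\cM_n$ in place of $\cP$,
compatibly with the inclusion. By induction the map between the two $J$-diagrams
is an objectwise homotopy equivalence. This completes Step 2.

\medskip
It remains to treat equivariance. If a nontrivial permutation fixes an element
of $\cP$, then so does one of prime order $p$. Restricting to a nontrivial orbit
gives a translation-invariant $x\in\cP(\Z/p)$. Each of its edges lies on a
monochromatic cycle formed by translates, so $(x,x)$ is critical, which is
impossible. Thus the symmetric groups act freely on the elements of $\cP$, and
hence on the realizations. An equivariant map of free complexes which is a
homotopy equivalence is an equivariant homotopy equivalence.\fin

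\head{Examples.} None of the following operads has a critical pair, so all their
suboperads are $E_n$.
\begin{enumerate}
\item The operad $\cK^e_n$. This recovers Schlichtkrull's statement.
\item Let $\cP^+_n$ consist of the graphs in each of whose restrictions the
highest color present has no cycle. This is a suboperad, since a monochromatic
cycle in $t(z_1,\dots,z_r)$ either stays in a block or gives a cycle of the same
color in $t$. It contains cycles of every length $\ge4$ in every color $c<n$:
give the chords color $n$ and direct them acyclically. Define $\cP^-_n$ in the
same way, using the lowest color present.
\item Fix a color $c$, and take all graphs in $\cT_n$ with no monochromatic
cycle of a color other than $c$. In a critical pair the colors of $y$ would be
$\ge c$ and those of $x$ would be $\le c$. Then $y=x$ would be monochromatic.
But a monochromatic element of $\cT_n$ is a linear order.
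\end{enumerate}

We can now state the main theorem.

\head{Theorem 2.} Let $X$ be a $\Z/2$-space, and suppose that some equivariant
strong deformation retract $Y\subset X$ has a hemispherical decomposition of
length $n$. For any suboperad $\cP\subset\cG_n$, let $R_\cP(X,Y)$ be the
suboperad of $RX$ generated by $R_\cP Y$ and $RX(2)=X$. Then $R_\cP(X,Y)$ is
joined to $|\cP|$ by a chain of equivalences.

Consequently, if all critical pairs in $\cP$ have contractible open intervals,
then $R_\cP(X,Y)$ is an $E_n$ suboperad of $RX$ whose space of binary operations
is $X$.

\pf Let $Y$ and $Y'$ have hemispherical decompositions of length $n$. We first
show that there is a type-preserving equivariant map $Y\to Y'$, and that any two
are homotopic through such maps.

Let $B\subset Z$ be a closed cofibration. A map $B\to D'_j$ extends to a map
$\varphi:Z\to D'_j$, since $D'_j$ is contractible. Choose $u:Z\to[0,1]$
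vanishing exactly on $B$. If $H'$ is the given contraction of $D'_j$, then
$z\mapsto H'(\varphi(z),u(z))$ is an extension taking $Z-B$ to points of type
$j$. Apply this by induction on $j$ to the pairs
$$(D_j,\,Y_{j-1})\quad\mbox{and}\quad
(D_j\times I,\ Y_{j-1}\times I\cup D_j\times\partial I),$$
and extend equivariantly at each stage. This gives the maps and the homotopies.

The sphere $S=|\cG_n(2)|$ has a hemispherical decomposition in which $D_j$ is
the cone with apex $j$. So $S$ and $Y$ are equivariantly homotopy equivalent by
type-preserving maps and homotopies. These induce an equivalence
$R_\cP S\to R_\cP Y$.

Next, $RS(V)=|\cG_n(V)|$, and $R_\cP S(V)$ is the union of the open simplices
whose greatest vertex lies in $\cP$. Shrinking the barycentric coordinates of
the vertices outside $\cP$ to zero, and rescaling the others, deforms this space
equivariantly onto $|\cP(V)|$. So the inclusion $|\cP|\to R_\cP S$ is an
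equivalence.

Finally let $r_t$ deform $X$ onto $Y$. The operad endomorphisms $Rr_t$ fix
$R_\cP Y$ and preserve $X$, so they preserve $R_\cP(X,Y)$. The last of them
takes $X$ into $Y=R_\cP Y(2)$, so it takes $R_\cP(X,Y)$ into $R_\cP Y$. Hence
$R_\cP Y\to R_\cP(X,Y)$ is an equivalence. The last assertion follows from
Theorem 1.\fin

\bigskip
In the following cases no decomposition needs to be assumed at all.

\head{Corollary.} Let $X$ be a compact polyhedron homotopy equivalent to
$S^{n-1}$, with a free PL involution. Suppose that $n\le2$, or that $X$ is a PL
manifold of dimension at least $n+2$. Then $RX$ has an $E_n$ suboperad whose
space of binary operations is $X$.

\pf Let $B$ be the orbit space. It suffices to find a PL embedding
${\mathbb R}P^{n-1}\to B$ which is a homotopy equivalence, for then its preimage
can serve as $Y$. For $n=1$ the involution exchanges the two components by the
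Lefschetz theorem, and any point will do.

Let $n\ge3$. Obstruction theory gives an equivariant map $S^{n-1}\to X$. Its
degree is odd, by comparison of the mod 2 Gysin sequences, and can be changed by
any even number on a pair of antipodal cells. Hence $B\simeq{\mathbb R}P^{n-1}$.
Now use the theorem of Browder, Casson, Haefliger, Sullivan and Wall
\cite[Corollary 11.3.4]{W}: a homotopy equivalence from a closed PL $m$-manifold
to a compact PL manifold of dimension $\ge m+3$ is homotopic to a PL embedding.

Let $n=2$. Then $B$ is a finite aspherical complex, so $\pi_1B$ is torsion free.
It contains $\Z$ with index two, so it is infinite cyclic. We need a simple loop
representing a generator. Cut the 2-skeleton of $B$ open at its vertices, making
one copy of a vertex for each component of its link. Each resulting piece is an
edge or a 2-complex with connected links. The group $\pi_1B$ is the free product
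of the fundamental groups of the pieces and of the graph recording how they are
attached to the vertices. So exactly one of these groups is nontrivial.

If it is that of the graph, follow the unique circuit of the graph, crossing
each piece by an arc whose interior avoids the vertices. Otherwise a generator
lies in one 2-dimensional piece. If this piece is a surface, it is an annulus or
a M\"obius band, and we take a core avoiding the vertices. If not, it has an
edge $e$ lying in at least three triangles. Choose a generating loop in general
position which crosses $e$. Starting at this crossing, follow the loop to its
first double point. Push the other strand back along the loop as far as $e$, and
then around the crossing through a third triangle. This removes one double point
and creates none, so repeating it gives a simple loop.\fin

\head{Remark.} The corollary covers spaces with no hemispherical decomposition.
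Suppose a compact polyhedron $Y$ has one of length 2. Then $Y_1$ is a
neighborhood retract, so it is locally path connected. It has a point $p$ which
does not disconnect its component, as every continuum does. The spaces $D_2$ and
$D_2-p$ are contractible, and $Y_1-p\subset D_2-p$ is a cofibration by
\cite[Satz 1]{Do}. The Mayer--Vietoris sequence gives
$H_2(Y,Y-p)\cong H_1(Y_1,Y_1-p)=0$. Now take the boundary of a square with the
antipodal action, and attach to each side a triangulated dunce hat along an
edge. The result is homotopy equivalent to $S^1$, and its second local homology
is nonzero at every point.

\bigskip
We turn to maximal suboperads. Horel, Krannich and Kupers \cite[Theorem B]{HKK}
proved that every derived self-map of the little $n$-cubes operad is an
equivalence. Hence $\cP\subset\cG_n$ is $E_n$ iff $\cM_n\to\cP$ is an
equivalence. Since each $\cG_n(V)$ is finite, this condition passes to unions of
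chains. So every $E_n$ suboperad lies in a maximal one.

Write $\langle Z\rangle$ for the suboperad of $\cG_n$ generated by $\cM_n$ and a
set of graphs $Z$. Each of its elements with at least two vertices has the form
$t(z_1,\dots,z_r)$, with $r\ge2$ nonempty blocks, where $t$ is a single edge or
a restriction of a member of $Z$. A {\it module\/} of a graph is a proper set of
at least two vertices which each outside vertex sees with a single label. A
graph on at least three vertices is {\it prime\/} if it has no module. Thus a
prime graph lies in $\langle Z\rangle$ only if it is isomorphic to a restriction
of a member of $Z$.

\head{Lemma 2.} Let $Z\subset\cT_2$, and let $y\le x$ be a critical pair in
$\langle Z\rangle\subset\cG_n$. Then $x$ and $y$ lie in $\cT_2$, the graph $x$
is 2-cyclic, and $y$ is 1-cyclic. Moreover:\newline
(i) $x=t(z_1,\dots,z_r)$, where $t$ is a restriction of a member of $Z$ and
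every vertex of $t$ lies on a cycle of color 2 in $t$. The same holds for $y$
with color 1.\newline
(ii) If $t$ has a path of color 1 and length at most two from $i$ to $j$, then
$y$ has no edge of color 1 from the $j$-th block of $x$ to the $i$-th.

\pf The graphs in $\langle Z\rangle$ lie in $\cT_n$ and have no cycles of a
color $>2$. Those with only one color are linear orders. This gives the first
assertion.

Write $x=t(z_1,\dots,z_r)$ as above. Every edge of color 2 in $t$ lies on a
cycle of color 2, since this holds in $x$. Suppose some vertex of $t$ meets no
such edge, and let $B$ be its block. Then all edges between $B$ and its
complement have color 1, and they are the same in $y$. One of them lies on a
cycle of color 1 in $y$. So for $b\in B$ there is a cycle
$b\to v_1\to\dots\to v_s\to b$ of color 1 in $y$ with all $v_i\notin B$. Each
$v_i$ is joined to $b$ in color 1, so $b\to v_i\to v_{i+1}\to b$ for some $i$.
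This contradicts $y\in\cT_2$. The statement for $y$ is symmetric.

Part (ii) holds because $y\in\cT_2$ contains all edges of color 1 of $x$.\fin

\head{Example.} An $E_2$ suboperad can have cycles in both colors. Let $t$ be
the graph on $\{0,\dots,4\}$ with paths $0\to1\to2$ and $0\to4\to3\to2$ of color
1 and the cycle $0\to2\to4\to1\to3\to0$ of color 2. In a critical pair of
$\langle\cP^+_2\cup\{t\}\rangle$ we would have $x=t(z_0,\dots,z_4)$. By Lemma
2(ii), edges of color 1 in $y$ would leave block 0 but never enter it. So there
are no critical pairs.

\head{Theorem 3.} (i) For $n\ge2$, no $E_n$ suboperad of $\cG_n$ contains both
$\cP^+_n$ and $\cP^-_n$. Thus there is no largest $E_n$ suboperad.\newline
(ii) There are at least four maximal $E_2$ suboperads of $\cG_2$.

\pf (i) A monochromatic cycle in an element of $\cT_n(4)$ uses four of the six
edges, so at most one color has a cycle. It follows that
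$\cP^+_n(4)\cup\cP^-_n(4)=\cT_n(4)$. An $E_n$ suboperad containing both would
therefore equal $\cT_n$ in arity four. We rule this out by showing that
$$\chi(\cT_n(4))-\chi(\cK^e_n(4))=5^n-3+2(-1)^n.$$

Consider directed graphs on four vertices with at most one edge on each pair.
Let $\cD$ be either those without cycles or those without cycles of length
three. Let $A$ be $\cK^e_n(4)$ or $\cT_n(4)$ accordingly. Let $C$ be the poset,
under inclusion, of tuples $(H_1,\dots,H_n)\in\cD^n$ which together cover all
six pairs. Keeping on each pair only the edge of highest index gives an
order-preserving map $C\to A$.

The preimage of $A_{\le x}$ contracts as follows. For $c=n,n-1,\dots,1$ in turn,
enlarge $H_c$ to the set of all edges of color $c$ in $x$, and then remove the
corresponding pairs from $H_1,\dots,H_{c-1}$. Each step is order preserving and
comparable with the identity. So $C\simeq A$ by Theorem A.

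Now $C$ is the face poset of a complex whose cells are products of six
simplices, and the cell of a tuple has dimension $\sum|H_c|-6$. By inclusion and
exclusion over undirected graphs $\Gamma$ on the four vertices,
$$\chi(A)=\sum_\Gamma(-1)^{|\Gamma|}f(\Gamma)^n,\qquad
f(\Gamma)=\sum_{H\in\cD,\ H\subset\Gamma}(-1)^{|H|}.$$
The two classes $\cD$ differ only by the six cycles of length four. So only the
following $\Gamma$ contribute to the difference.
$$\begin{array}{lccc}
\Gamma&\mbox{number}&f\mbox{ for }\cT_n&f\mbox{ for }\cK^e_n\\ \hline
\mbox{square}&3&1&-1\\
\mbox{square with one diagonal}&6&1&-1\\
\mbox{complete graph}&1&5&-1
\end{array}$$
For $\cT_n$ the first entry is $(1-2)^4$. In the second, the terms containing
the diagonal cancel, since the other two sides of a triangle contribute the
factor $(1-2)^2-1=0$. For $\cK^e_n$ the last entry is
$1-12+60-152+186-108+24$. The other entries follow by counting cycles of length
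four. The difference is therefore $(3-6)(1-(-1)^n)+5^n-(-1)^n$, as claimed.

\medskip
(ii) Let $g$ be the graph on $\Z/4$ with edges $i\ed{1}i+1$, $0\ed{2}2$ and
$1\ed{2}3$. Replace $1\ed{1}2$ by $2\ed{2}1$ to get $g'$. Replace $3\ed{1}0$ by
$3\ed{2}0$ to get $g''$. Make both changes to get $h$. These four graphs are
prime and pairwise nonisomorphic. Up to isomorphism, $g$ and $h$ are the only
elements of $\cT_2(4)$ with a monochromatic cycle.

For $w\in\{g,g',g'',h\}$, let $\cP_w$ be generated by the elements of $\cT_2(4)$
not isomorphic to $w$. Any two of these operads together contain $\cT_2(4)$. By
the computation above it suffices to prove that each is $E_2$.

By Lemma 2, in a critical pair of $\cP_w$ the outer factor of $y$ is $g$ and
that of $x$ is $h$. So there is no such pair if $w=g$ or $w=h$. In the other two
cases, number the blocks $Y_i$ of $y$ and $X_j$ of $x$ along the monochromatic
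cycles.

Every edge from $Y_0$ to $Y_2$ has color 2 in $x$, so it stays in one $X_j$ or
goes to the next. Hence $Y_0\cup Y_2$ lies in two consecutive blocks of $x$, and
so does $Y_1\cup Y_3$. All four blocks are nonempty, so each $X_j$ lies in
$Y_0\cup Y_2$ or in $Y_1\cup Y_3$. By symmetry each $X_j$ also lies in two
consecutive blocks of $y$. So the two partitions agree. Only one cycle of length
four contains $0\to2$ and $1\to3$, so the outer factors are the pair $g\le h$ as
defined.

Let $s$ be the one of $g',g''$ different from $w$. For $z$ in the open interval
put $\varphi(z)=s(z|_{Y_0},\dots,z|_{Y_3})$. Choosing one vertex from each block
restricts $z$ to $g$, $s$ or $h$. The two changes leading from $g$ to $h$
concern disjoint pairs of blocks. So either $z$ makes the change defining $w$
nowhere, and $z\le\varphi(z)$, or it makes the change defining $s$ everywhere,
and $z\ge\varphi(z)$. The order-preserving maps
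$$z\ \ge\ \min(z,\varphi(z))\ \le\ \varphi(z)\ \ge\
s(y|_{Y_0},\dots,y|_{Y_3})$$
contract the interval, and Theorem 1 applies.\fin

\head{Definition.} A suboperad $\cP\subset\cG_n$ is {\it hereditarily $E_n$\/}
if every suboperad between $\cM_n$ and $\cP$ is $E_n$.

\bigskip
This is the property that Schlichtkrull proved for $\cK^e_n$. It passes to
unions of chains, so every hereditarily $E_n$ suboperad lies in a maximal one.

\head{Theorem 4.} For every $n\ge2$, the operad $\cG_n$ has exactly
$2^{\aleph_0}$ maximal hereditarily $E_n$ suboperads.

\pf For odd $k\ge9$ define a graph $p_k$ on $\{0,\dots,k\}$ by
$$\begin{array}{ll}
i+1\ed{1}i,&\\[2pt]
i+2\ed{2}i,&\mbox{except that }0\ed{2}2\mbox{ and }k-2\ed{2}k,\\[2pt]
i\ed{1}j\ \mbox{ for }j\ge i+3,&\mbox{except that }2\ed{2}k-2.
\end{array}$$
Let $q_k>p_k$ be obtained by giving color 2 to the edges $1\to0$ and $k\to k-1$.
Let $p'_k<p_k$ be obtained by giving color 1 to the edge $2\to k-2$. These
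graphs lie in $\cT_2$. Each is preserved by the reflection $i\mapsto k-i$
combined with reversal of all edges.

The graph $p_k$ is strongly connected in color 1 and has no cycle of color 2.
The graph $q_k$ is strongly connected in color 2. It has exactly two cycles of
that color, namely
$$0\to2\to k-2\to k-4\to\dots\to3\to1\to0$$
and its reflection. Let $Z$ be any set of graphs of the form $p_k$ or $q_k$.

\medskip
{\it Step 1: $p'_k$ and the four graphs $z$ with $p_k\le z\le q_k$ are prime.\/}
For such a $z$, the undirected graph of color 2 is connected, has no circuit of
length three or four, and has no two leaves with a common neighbor. A module
would have an outside vertex joined to all of it in this graph. By the absence
of short circuits the module would consist of leaves, which is impossible.

In $p'_k$ the edges of color 2 form two undirected paths with at least five
vertices each. The only candidates for modules are thus the even vertices and
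the odd vertices. The path $3\to2\to1\to0$ excludes both.

\medskip
{\it Step 2: $p'_k\notin\langle Z\rangle$, and $p_k$ or $q_k$ lies in
$\langle Z\rangle$ only if it lies in $Z$.\/} By Step 1 we need only consider
restrictions of members of $Z$. A restriction with two cycles of color 2 is a
whole $q_l$. This settles the case of $q_k$.

Suppose $\varphi$ identifies $p_k$ or $p'_k$ with a restriction of $p_l$ or
$q_l$. Edges of color 1 go down by one or up by at least three. So a cycle of
color 1 and length four occupies four consecutive integers. In $p_k$ and $p'_k$
any four consecutive integers carry such a cycle. Thus $\varphi$ takes
successive quadruples to distinct quadruples overlapping in three points, and it
is a translation or a reflection. It is not a reflection, since no edge of color
1 goes up by one. Only two edges go up by two, one at each end. So $l=k$ and
$\varphi$ is the identity, which proves the assertion.

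\medskip
{\it Step 3: every critical pair $y\le x$ in $\langle Z\rangle$ restricts to a
copy of some pair $p_k\le q_k$.\/} By Lemma 2, $x=t(z_1,\dots,z_r)$, where $t$
is some $q_k$ or its restriction to one of its two cycles of color 2.

Suppose $t$ is the restriction to the displayed cycle. Each vertex of
$\{0,1,2,3\}$ is joined to each vertex of $\{5,7,\dots,k-2\}$ by a path of color
1 and length at most two. Indeed single edges suffice, apart from $3\to2\to5$
and $2\to1\to k-2$. By Lemma 2(ii), edges of color 1 in $y$ cross this division
in one direction only. So $y$ is not 1-cyclic, a contradiction. The other cycle
is excluded by symmetry.

So $t=q_k$. Here $0$ is joined by such a path to every vertex except $1$. Some
edge of color 1 in $y$ enters block $0$, and it must come from block $1$.
Similarly some edge of color 1 goes from block $k$ to block $k-1$. Choose one
vertex in each block, including the ends of these two edges. On these vertices
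$x$ restricts to $q_k$, and $y$ restricts to a graph $z\le p_k$.

Each edge of $p_k$ between $i$ and $i+2$ is a diagonal of a cycle of color 1 and
length four. Since $z\in\cT_2$, it keeps color 2 in $z$. The path
$2\to1\to k-2$ rules out $k-2\ed{1}2$. So $z$ is $p_k$ or $p'_k$, and Step 2
excludes $p'_k$.

\medskip
{\it Step 4: $\cQ=\langle\{p_k,q_k\}\rangle$ is not $E_n$.\/} Let $\cQ'$ and
$\cQ''$ consist of the graphs in $\cQ$ with no restriction isomorphic to $p_k$,
respectively $q_k$. These are suboperads, because $p_k$ and $q_k$ are prime. By
Step 3 they have no critical pairs.

Take $|V|=k+1$, and first use only the colors 1 and 2. By Theorem 1, each of
$\cQ'(V)$, $\cQ''(V)$ and their intersection is then homotopy equivalent to
$\cM_2(V)$. So the union of their realizations has Euler characteristic
$\chi(\cM_2(V))$. A chain outside this union contains copies of both $p_k$ and
$q_k$. By strong connectivity its least and greatest elements form a critical
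pair, which is a copy of $p_k\le q_k$ by Step 3.

The two graphs strictly between $p_k$ and $q_k$ do not lie in $\cQ$. For they
are prime, and they differ from both generators in the number of edges of color
2. So all simplices outside the union are edges, and there is at least one.
Therefore
$$\delta_a=\chi((\cQ\cap\cG_a)(V))-\chi(\cM_a(V))$$
is nonzero for $a=2$.

For $a\ge3$ no element of $\cQ$ is $a$-cyclic. So Lemma 1 and $(*)$ apply to
$A=(\cQ\cap\cG_a)(V)$, and
$$\chi(A)=\sum_{\eta\in J}\bigl(1-\chi(J_{>\eta})\bigr)\chi(A_\eta).$$
On proper subsets of $V$ the operad $\cQ$ agrees with $\cQ'$. So the terms with
$\eta\ne0$ are the same as for $\cM_a$. The coefficient for $\eta=0$ is $\pm1$,
since $J_{>0}$ is a sphere. Hence $\delta_a=\pm\delta_{a-1}$, and
$\delta_n\ne0$.

\medskip
Now let $Z$ contain exactly one of $p_k$, $q_k$ for each odd $k\ge9$. By Steps 2
and 3, $\langle Z\rangle$ has no critical pairs, so it is hereditarily $E_n$. By
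Step 4, no hereditarily $E_n$ suboperad contains two different such sets $Z$.
This gives $2^{\aleph_0}$ maximal ones. There are no more, since there are only
countably many graphs up to isomorphism.\fin

\head{Remarks.} (i) We have not determined the maximal $E_n$ suboperads
themselves, or even whether there are infinitely many. Theorem 4 does not decide
this, because the extra homology found in Step 4 might disappear in a larger
suboperad.\newline
(ii) We do not know whether the corollary to Theorem 2 holds for every compact
polyhedron homotopy equivalent to $S^{n-1}$ with a free involution. The
nonstandard free involutions on $S^{n-1}$ are a natural test case.

\end{document}
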